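\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[The mass of hypersurfaces from the Killing equation]{The mass of asymptotically flat hypersurfaces from the Killing equation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short, self-contained proof of the formula of de Lima and Gir\~ao for the mass of an asymptotically flat hypersurface in a manifold that carries a Killing field and is a warped product near infinity. The shape operator of the end is never computed. The Killing equation, restricted to the hypersurface, gives both the divergence identity to be integrated and its boundary term at infinity. We also examine the role of the warping function in the surface integral used to evaluate the mass.
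\end{abstract}

\maketitle

\section{Introduction and statement of results}\label{intro}

Let $(E,h)$ be an \emph{asymptotically flat end} of dimension $n\geq 3$. Thus $E$ is identified with the exterior of a ball in $\mathbb R^n$, the scalar curvature $R_h$ is integrable and, as $r=|x|\to\infty$,
\begin{equation}\label{decayh}
h_{ij}-\delta_{ij}=O(r^{-\tau}),\qquad h_{ij,k}=O(r^{-\tau-1}),\qquad \tau>\frac{n-2}{2}.
\end{equation}
Commas, and subscripts on functions, denote partial derivatives, and repeated indices are summed. Write $\Sigma_r$ for the coordinate sphere of radius $r$, with Euclidean outward unit normal $\nu$ and area element $d\Sigma_r$, and let $\omega_{n-1}$ be the area of the unit sphere. The limit
\begin{equation}\label{adm}
m_h=\lim_{r\to\infty}c_n\int_{\Sigma_r}(h_{ij,j}-h_{jj,i})\nu^i\,d\Sigma_r,
\qquad c_n=\frac{1}{2(n-1)\omega_{n-1}},
\end{equation}
exists and is independent of the coordinates \cite{Ba} \cite{Ch}. It is called the \emph{ADM mass}.

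For an asymptotically flat graph $(M,g)\subset\mathbb R^{n+1}$ of a function $f$ on $\mathbb R^n$, Lam \cite{L} showed that
\[
m_g=c_n\int_M\frac{R_g}{\sqrt{1+|df|^2}}\,dM,
\]
which makes the positive mass inequality evident for such graphs. A version with boundary led him to a Penrose inequality, and Huang and Wu \cite{HW} treated more general Euclidean hypersurfaces, including rigidity. De Lima and Gir\~ao \cite{dLG} recognized the vector field behind Lam's formula as the Newton tensor applied to the tangential part of a Killing field. This allowed them to extend the formula to immersed hypersurfaces in a large class of ambient manifolds. Our purpose is to give a simpler proof of their theorem.

Their setting is the following. Let $\phi$ be a smooth positive function on $E$ with
\begin{equation}\label{decayphi}
|\phi-1|+|d\phi|\to 0\quad\text{as } r\to\infty.
\end{equation}
Let $(\overline M^{n+1},\overline g)$ be a Riemannian manifold with a Killing field $\overline X$. Suppose that the complement of a closed subset of $\overline M$ is isometric to $(E\times I,\,h+\phi^2dt^2)$, where $I\subset \mathbb R$ is an interval, and that $\overline X=\partial/\partial t$ there.

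\begin{definition}\label{af}
A complete immersed hypersurface $(M,g)\looparrowright(\overline M,\overline g)$, with compact and possibly empty boundary $\Gamma$, is \emph{asymptotically flat} if $R_g$ is integrable and, outside a compact set, $M$ is the graph $t=f(x)$ of a smooth function on $E$ for which the $1$-form $w=\phi\,df$ satisfies
\begin{equation}\label{decayw}
w_i=O(r^{-\tau/2}),\qquad w_{i,j}=O(r^{-\tau/2-1}),\qquad \tau>\frac{n-2}{2}.
\end{equation}
\end{definition}

Passing to the smaller exponent, we use one $\tau$ in (\ref{decayh}) and (\ref{decayw}). We take $x$ as coordinates on the end of $M$, where $g=h+w\otimes w$ again satisfies (\ref{decayh}). The compact part of $M$ cut off by $\Sigma_r$ is denoted by $M_r$, and $\int_M$ means $\lim_{r\to\infty}\int_{M_r}$.

In this setting, masses are evaluated in \cite[(1.9) and (3.8)]{dLG} by replacing the integrand of (\ref{adm}) with its weighted version (compare \cite{CH} \cite{M}). This is defined on a symmetric tensor $e$ by
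\begin{equation}\label{U}
U_\phi(e)_i=\phi\,(e_{ij,j}-e_{jj,i})-\phi_je_{ij}+\phi_ie_{jj}.
\end{equation}
We keep this convention. Only the difference of the two masses will enter, namely
\begin{equation}\label{relmass}
m_g-m_h=\lim_{r\to\infty}c_n\int_{\Sigma_r}U_\phi(g-h)_i\,\nu^i\,d\Sigma_r.
\end{equation}

Suppose that $M$ has a global unit normal $N$, and split
\[
\overline X=Y+\Theta N,\qquad Y=\overline X^T,\quad \Theta=\langle\overline X,N\rangle.
\]
We orient $N$ so that $\Theta>0$ on the end. Let $B=-\overline\nabla N$ be the shape operator, $S_1=\tr B$ and $2S_2=S_1^2-\tr B^2$. The \emph{Newton tensor} is $G=S_1\,\mathrm{Id}-B$.

\begin{theorem}[de Lima and Gir\~ao {\cite[Theorem 1.3]{dLG}}]\label{main}
Let $(M,g)\looparrowright(\overline M,\overline g)$ be two-sided and asymptotically flat. Suppose that $\Gamma$ is contained in a totally geodesic hypersurface $P\subset\overline M$, which $M$ meets orthogonally along $\Gamma$. Then
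\begin{equation}\label{formula}
m_g=m_h-c_n\int_\Gamma\langle\overline X,\eta\rangle s_1(N)\,d\Gamma
+c_n\int_M\left(2S_2\Theta+\Ric_{\overline g}(N,\overline X^T)\right)dM.
\end{equation}
Here $\eta$ is the outward unit co-normal of $M$, and $s_1(N)$ is the mean curvature of $\Gamma$ in $P$ with respect to $N$, that is, the trace of $-\overline\nabla N$ on $T\Gamma$.
\end{theorem}

\begin{remark}\label{convention}
The proof shows that the integral over $M$ converges exactly when the limit (\ref{relmass}) exists. By (\ref{decayw}), the forms $U_\phi(g-h)$ and $U_1(g-h)$ differ by at most $C(|\phi-1|+r|d\phi|)\,r^{-\tau-1}$. Hence (\ref{formula}) also holds for the unweighted masses (\ref{adm}) as soon as
\begin{equation}\label{rate}
|\phi-1|+r|d\phi|=o(r^{\tau+2-n}).
\end{equation}
This includes every $\phi$ that decays as $h$ does. It also includes products and Ricci-flat ambient manifolds (Proposition \ref{ricciflat}), which are the cases behind the positive mass and Penrose inequalities of \cite{dLG}. In \cite{dLG} the two ways of evaluating the mass are taken to agree under (\ref{decayphi}) alone. They need not: with unweighted masses and no rate for $\phi$, the theorem is false, because its right-hand side may fail to exist (Proposition \ref{example}). This is why (\ref{relmass}) is part of the statement.
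\end{remark}

The plan of integrating $\dv_g(GY)$, and the argument along $\Gamma$, come from \cite{dLG}. The formula for this divergence is found in \cite{ABC} \cite{AdLM} and has its roots in Reilly's work \cite{R}; we include its short proof. What we change is the main step, which identifies the flux of $GY$ at infinity with $m_g-m_h$.

In \cite{dLG} that step starts from the connection of the warped product and from the unit normal and inverse metric of the graph. These give an eight-term expression for $B$. Half of the terms cancel in $GY$, and the rest are estimated and compared with (\ref{U}). The versions for hyperbolic and Kottler backgrounds \cite{DGS} \cite{dLG2} \cite{GWWX} also go through the explicit second fundamental form of a graph. De Sousa and Gir\~ao \cite{dSG} avoid graphs by using the Einstein tensor, but they obtain a different formula, for Euclidean submanifolds, and assume decay of two derivatives of the metric.

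Here we work with the connection of $g$ itself. The tensor $\Theta B$ is the symmetrized derivative of $Y$, a classical fact that the divergence formula needs in any case. On the end, $Y$ is simply the $g$-dual of $\phi w$. This expresses $GY$ through $w$ in two lines, and the computations just listed become unnecessary.

Section \ref{graphs} contains this observation, and Section \ref{proof} completes the proof of Theorem \ref{main}. Section \ref{weight}, which is not used in the proof, justifies the two remaining claims of Remark \ref{convention}.

\section{The Killing equation along a graph}\label{graphs}

Let $\nabla$ be the Levi-Civita connection of $g$, and lower the indices of $Y$, $B$ and $GY$ with $g$. For $u,v$ tangent to $M$, differentiating $Y=\overline X-\Theta N$ gives
$\langle\nabla_uY,v\rangle=\langle\overline\nabla_u\overline X,v\rangle+\Theta\langle Bu,v\rangle$.
Since $\overline\nabla\,\overline X$ is skew-symmetric, we have on all of $M$
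\begin{equation}\label{killing}
\nabla_kY_j+\nabla_jY_k=2\Theta B_{kj}.
\end{equation}

\begin{proposition}\label{key}
On the end of $M$,
\begin{align}
\frac{\Theta}{\phi}\,(GY)_i&=\phi\,g^{jk}\left(w_i\nabla_kw_j-w_k\nabla_iw_j\right),\label{newton}\\
U_\phi(g-h)_i&=\phi\,\delta^{jk}\left(w_i\,\partial_kw_j-w_k\,\partial_iw_j\right).\label{massform}
\end{align}
\end{proposition}

\begin{proof}
The $1$-form dual to $\overline X$ is $\phi^2dt$. Pulling it back to $M$ gives $Y_j=\phi^2f_j=\phi w_j$. As the Hessian $\nabla_kf_j$ is symmetric, (\ref{killing}) reads
\[
\Theta B_{kj}=\phi^2\nabla_kf_j+\phi\phi_kf_j+\phi\phi_jf_k=\phi\nabla_kw_j+w_k\phi_j.
\]
By the definition of $G$, we have $(GY)_i=\phi\,g^{jk}(w_iB_{kj}-w_kB_{ij})$. On substituting, the terms with $\phi_j$ contribute $(w_iw_k-w_kw_i)\phi_j=0$, and (\ref{newton}) remains.

For $e=g-h$ we have $e_{ij}/\phi=f_iw_j$. Hence, by the quotient rule and $f_{ij}=f_{ji}$,
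\[
U_\phi(e)_i=\phi^2\left(\partial_j(e_{ij}/\phi)-\partial_i(e_{jj}/\phi)\right)
=\phi^2\left(f_i\,\partial_jw_j-f_j\,\partial_iw_j\right),
\]
which is (\ref{massform}).
\end{proof}

\begin{remark}
Expanded forms of (\ref{massform}) occur in \cite[Section 3]{dLG} and \cite[Section 3.1]{DGS}. The point of the proposition is that (\ref{newton}) and (\ref{massform}) are the same expression, $\phi\left((\dv w)\,w-\frac12 d|w|^2\right)$, evaluated once in the metric $g$ and once in the Euclidean metric.
\end{remark}

\section{The proof of Theorem \ref{main}}\label{proof}

We apply the divergence theorem to $GY$ on $M_r$, and examine the three terms in turn.

\medskip
\noindent\emph{The interior.} With $\overline R(u,v)=[\overline\nabla_u,\overline\nabla_v]-\overline\nabla_{[u,v]}$, the Codazzi equation is
$(\nabla_vB)u-(\nabla_uB)v=\overline R(u,v)N$.
Its trace in $u$ is $(\dv_gG)(v)=\Ric_{\overline g}(N,v)$. Since $G$ is symmetric and $\tr(GB)=2S_2$, equation (\ref{killing}) gives
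\begin{equation}\label{flux}
\dv_g(GY)=G^{jk}\nabla_kY_j+(\dv_gG)(Y)=2S_2\Theta+\Ric_{\overline g}(N,Y).
\end{equation}

\medskip
\noindent\emph{The inner boundary.} By orthogonality, $\eta$ is a unit normal of $P$ along $\Gamma$. As $P$ is totally geodesic, $\langle Bv,\eta\rangle=\langle N,\overline\nabla_v\eta\rangle=0$ for all $v\in T\Gamma$. So $\eta$ is an eigenvector of $B$, and $G\eta=(S_1-\langle B\eta,\eta\rangle)\eta=s_1(N)\eta$. Therefore
\begin{equation}\label{inner}
\langle GY,\eta\rangle=\langle\overline X,\eta\rangle s_1(N).
\end{equation}

\medskip
\noindent\emph{The outer boundary.} Since $g$ satisfies (\ref{decayh}), we have $g^{jk}=\delta^{jk}+O(r^{-\tau})$, and the Christoffel symbols of $g$ are $O(r^{-\tau-1})$. Also $\Theta^2=|\overline X|^2-|Y|^2=\phi^2(1-|w|_g^2)$ and $\Theta>0$, so $\Theta/\phi=1+O(r^{-\tau})$. As $\phi$ is bounded at infinity, Proposition \ref{key} and (\ref{decayw}) give
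\[
(GY)_i=U_\phi(g-h)_i+O(r^{-2\tau-1}),\qquad U_\phi(g-h)_i=O(r^{-\tau-1}).
\]
The outward unit normal $\vartheta$ and the area element $d\sigma_r$ of $\Sigma_r$ in the metric $g$ satisfy $\vartheta^i\,d\sigma_r=(\nu^i+O(r^{-\tau}))\,d\Sigma_r$. Thus
\begin{equation}\label{outer}
\int_{\Sigma_r}\langle GY,\vartheta\rangle\,d\sigma_r=\int_{\Sigma_r}U_\phi(g-h)_i\,\nu^i\,d\Sigma_r+O(r^{n-2-2\tau}).
\end{equation}

\medskip
By (\ref{flux}), (\ref{inner}) and (\ref{outer}), the divergence theorem reads
\begin{equation}\label{finite}
\begin{split}
\int_{\Sigma_r}U_\phi(g-h)_i\,\nu^i\,d\Sigma_r
={}&\int_{M_r}\left(2S_2\Theta+\Ric_{\overline g}(N,Y)\right)dM\\
&-\int_\Gamma\langle\overline X,\eta\rangle s_1(N)\,d\Gamma+O(r^{n-2-2\tau}).
\end{split}
\end{equation}
Since $2\tau>n-2$, multiplying by $c_n$ and letting $r\to\infty$ proves (\ref{formula}). \qed

\section{The weight in the mass integral}\label{weight}

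We now return to Remark \ref{convention}. Condition (\ref{rate}) is trivial for products, where $\phi\equiv1$, and it is automatic in the Ricci-flat case.

\begin{proposition}\label{ricciflat}
If $(\overline M,\overline g)$ is Ricci-flat, then (\ref{rate}) holds.
\end{proposition}

\begin{proof}
In the warped product, $\Ric_{\overline g}(\overline X,\overline X)=-\phi\Delta_h\phi$, so $\phi$ is $h$-harmonic. Put $a=(n-2)/2$. By (\ref{decayh}), $\Delta_hr^{-a}=(-a^2+O(r^{-\tau}))\,r^{-a-2}$, which is negative for large $r$. Since $\phi\to1$, the maximum principle gives $|\phi-1|\leq Cr^{-a}$. On annuli rescaled to unit size, $h$ is uniformly positive and bounded in $C^1$. The interior gradient estimate \cite[Theorem 8.32]{GT} therefore gives $r|d\phi|\leq Cr^{-a}$. Finally, $-a<\tau+2-n$.
\end{proof}

Without a rate for $\phi$, the convention (\ref{relmass}) cannot be replaced by (\ref{adm}).

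\begin{proposition}\label{example}
There are a smooth positive function $\phi$ on $\mathbb R^3$ satisfying (\ref{decayphi}) and an entire asymptotically flat graph $M$ in $(\mathbb R^3\times\mathbb R,\,\delta+\phi^2dt^2)$ such that the masses (\ref{adm}) of $g$ and of $h=\delta$ are zero, while the integral over $M$ in (\ref{formula}) does not converge.
\end{proposition}

\begin{proof}
Fix $\zeta\in C_c^\infty(-\frac12,\frac12)$ equal to $1$ near $0$. For $\lambda\geq1$ and $y\in\mathbb R^3$, set $s=|y|-1$ and
\[
v(y)=\zeta(s)\,y_1+\lambda^{-1/2}s\,\zeta(\lambda s)\cos(\lambda y_1).
\]
The second term is supported in a shell of width $1/\lambda$. Hence, with $C$ independent of $\lambda$,
\begin{equation}\label{bounds}
|dv|\leq C,\qquad |\partial^2v|\leq C\lambda^{1/2},\qquad \int_{\mathbb R^3}|\partial^2v|^2\,dy\leq C.
\end{equation}
On the unit sphere we have $v=y_1$, $v_i=\delta_{1i}+O(\lambda^{-1/2})$ and
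\[
v_{ij}=-\lambda^{1/2}\sin(\lambda y_1)(y_i\delta_{1j}+y_j\delta_{1i})+O(\lambda^{-1/2}),
\]
so that
\begin{equation}\label{trace}
(v_iv_{jj}-v_jv_{ij})\,y_i=\lambda^{1/2}(1-y_1^2)\sin(\lambda y_1)+O(1).
\end{equation}

For each integer $k\geq2$, take $r_k=10^k$ and $\lambda=k^8$. On the annulus $A_k=\{r_k/2\leq|x|\leq3r_k/2\}$, write $y=x/r_k$ and define
\[
\phi=1+\frac{\sin(\lambda v(y))}{k},\qquad
f=\frac{\sqrt{r_k}}{k}\int_0^{v(y)}\frac{dz}{1+k^{-1}\sin(\lambda z)},\qquad
u=\frac{\sqrt{r_k}}{k}\,v(y).
\]
Outside these disjoint annuli put $\phi=1$ and $f=u=0$. All three functions are smooth, and $w=\phi\,df=du$. By (\ref{bounds}), on $A_k$ we have
\[
|\phi-1|\leq k^{-1},\quad |d\phi|\leq Ck^7r_k^{-1},\quad |w|\leq Cr_k^{-1/2},\quad |\partial w|\leq Ck^3r_k^{-3/2}.
\]
Thus (\ref{decayphi}) holds, and so does (\ref{decayw}) with $\tau=3/4$.

The metric $g=\delta+du\otimes du$ is also that of the Euclidean graph of $u$, so the Gauss equation gives $|R_g|\leq C|\partial^2u|^2$. By (\ref{bounds}), $\int_{A_k}|R_g|\,dM\leq Ck^{-2}$, and $R_g$ is integrable. The mass (\ref{adm}) of $g$ therefore exists. It vanishes because $g=\delta$ between the annuli.

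The left-hand side of (\ref{finite}) also vanishes between the annuli. At $r=r_k$, by (\ref{massform}) and (\ref{trace}), it equals
\begin{multline*}
\frac1{k^2}\int_{\mathbb S^2}\left(1+\frac{\sin(\lambda y_1)}{k}\right)\left(k^4(1-y_1^2)\sin(\lambda y_1)+O(1)\right)\\
=k\int_{\mathbb S^2}(1-y_1^2)\sin^2(\lambda y_1)+O(k^{-2})=\left(\frac{4\pi}{3}+o(1)\right)k,
\end{multline*}
since $(1-y_1^2)\sin(\lambda y_1)$ is odd in $y_1$. The identity (\ref{finite}) was proved without using (\ref{relmass}), and here $\Gamma=\emptyset$. So the integrals over $M_r$ tend to $+\infty$ along one sequence of radii and to $0$ along another.
\end{proof}

\end{document}
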